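\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Geom}{\mathrm{Geom}}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}

\title[Sharp bounds for geometric grid classes]{Sharp bounds on the bases of geometric grid classes of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the largest size of a basis element of a geometric grid class $\Geom(M)$ is $2^{\Theta(k\log k)}$ as $M$ ranges over $k\times k$ matrices, and $(2n/k)^{\Theta(k)}$ if $M$ has at most $n$ non-zero entries, where $k\le n\le k^2$. Exponential size already occurs with two rows, answering a question of Braunfeld. The basis and the generating function can be computed in doubly exponential time, which is optimal for the basis.
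\end{abstract}

\maketitle

\section{Introduction}

A hereditary class of permutations can be described by saying how its members are built, or by listing its {\em basis}, the minimal permutations outside it. We study how much longer the second description can be than the first in the case of {\em geometric grid classes}. Here a $0/{\pm1}$-matrix $M$ specifies an arrangement of diagonal segments in a grid, and $\Geom(M)$ consists of the permutations that can be drawn on these segments.

Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter \cite{AABRV} proved, non-constructively, that $\Geom(M)$ has a finite basis and a rational generating function. Braunfeld \cite[Theorem 1.1]{Br} used monadic second-order logic to show that both are computable from $M$, and bounded the size of the basis elements by a tower of exponentials of fixed height. He asked whether there is a polynomial, or even linear, bound \cite[Question 2]{Br}. For the closely related graphs of lettericity at most $k$, Alecu, Kant\'e, Lozin, and Zamaraev \cite{AKLZ} bounded the size of the minimal obstructions by $2^{O(k^2\log k)}$. For the larger monotone grid classes no bound exists, since their bases can be infinite \cite{BBR}.

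We determine the worst case up to the constant in the exponent, for every size and density of square matrix. Let $b(k,n)$ be the largest size of a basis element of $\Geom(M)$ over all $k\times k$ matrices $M$ with at most $n$ non-zero entries. Zero rows and columns can be deleted, so only the range $k\le n\le k^2$ needs to be considered.

\begin{theorem}[Theorems \ref{thm:upper}, \ref{thm:lower}] \label{thm:main}
There is a constant $c>0$ such that, whenever $1\le k\le n\le k^2$,
\[ (2n/k)^{ck}\le b(k,n)\le (5n/k)^{16k}. \]
In particular, $b(k,k^2)=2^{\Theta(k\log k)}$.
\end{theorem}

We also obtain the right order in terms of the number $|M|$ of entries of a rectangular matrix, together with bounds for the two algorithmic problems. The {\em degree} of a rational function is the larger of the degrees of its numerator and denominator in lowest terms.

\begin{theorem}[Theorems \ref{thm:upper}, \ref{thm:gf}, \ref{thm:two}, Corollary \ref{cor:basis}]
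The size of the basis elements of $\Geom(M)$ and the degree of its generating function are at most $2^{O(|M|)}$. The basis and the generating function are computable in space $2^{O(|M|)}$, and so in time $2^{2^{O(|M|)}}$.

On the other hand, for every $d\ge1$ there is a matrix with two rows and $9d+4$ columns whose class has a basis element of size at least $2^{d+2}$, and has at least $2^{2^d-O(d)}$ basis elements.
\end{theorem}

Thus Braunfeld's question has a negative answer, and doubly exponential time is needed just to list the basis. Two rows are the fewest possible, since one row gives a linear bound (Remark \ref{rem:one}).

For the upper bounds, we show that a sufficiently rich part of a drawing that no grid line cuts can be redrawn to make room for more points. Bounding obstructions by induction on the letters used in a factor of an encoding word is the strategy of \cite{AKLZ}, and our recursion is modelled on the one behind the binomial bound on the depth of automata for piecewise testable languages \cite{MT}. For the lower bound in Theorem \ref{thm:main}, we use cycles in the matrix to store about $m\log m$ bits in the relative order of $O(m)$ quantities. A similar use of acyclicity appears in the lower bound for directed feedback vertex set in \cite{BKNPSW}.

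\section{Preliminaries}

We recall only what we need, and refer to \cite{AABRV} for details.

\subsection{Permutations and geometric grid classes}

A {\em permutation} is a finite set with two linear orders $<_1$ and $<_2$. Matrices are non-zero and have entries in $\{0,\pm1\}$. We view a matrix $M$ as a grid of unit cells. Its {\em standard figure} contains the open increasing diagonal of each cell with entry $1$ and the open decreasing diagonal of each cell with entry $-1$. A {\em drawing} of $\pi$ on $M$ places its points on the standard figure so that $<_1$ is the left-to-right order and $<_2$ the bottom-to-top order. Then $\Geom(M)$ is the class of permutations having a drawing on $M$. A {\em gridding} of $\pi$ is an assignment of cells to its points that arises from a drawing.

A {\em line} of $M$ is a row or a column. A {\em divider} is the boundary between two adjacent rows or two adjacent columns.

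We call $M$ a {\em partial multiplication matrix} if its lines have been given signs $\pm1$ so that each non-zero entry is the product of the signs of its two lines. Halving every line of an arbitrary matrix gives a partial multiplication matrix with the same class, twice as many lines, and twice as many non-zero entries \cite[\S4]{AABRV}.

Suppose a line of a partial multiplication matrix occupies the interval $(a,a+1)$ of its axis. For $0<h<1$, its coordinate of {\em level} $h$ is $a+h$ if its sign is $1$, and $a+1-h$ otherwise. The segment in a non-zero cell consists of the points whose two coordinates have the same level, and we call this the level of the point.

The next lemma is an economical version of \cite[Theorem 6.4]{AABRV}.

\begin{lemma} \label{lem:onepoint}
Let $M$ be a partial multiplication matrix with $\kappa$ lines and $n$ non-zero entries. Each basis element $\pi$ of $\Geom(M)$ lies in $\Geom(N)$ for some partial multiplication matrix $N$ with $3\kappa+2$ lines and $3n+1$ non-zero entries.
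\end{lemma}
\begin{proof}
Pick $x\in\pi$, draw $\pi\setminus\{x\}$ on $M$, and add $x$ inside some cell so as to obtain $\pi$. We may assume that the levels of the two coordinates of $x$ differ from each other and from the levels of all other points. Cut every line at these two levels, letting the parts inherit its sign. Each segment falls into three diagonals of new cells, and $x$ now lies on two dividers. Widen these into a new column and a new row, put a $1$ where they meet, and rescale all lines to unit width.
\end{proof}

\subsection{Words} \label{sec:words}

Let $N$ be a partial multiplication matrix and $\Sigma$ its set of non-zero cells. For $w\in\Sigma^*$, placing position $x$ in the cell $w_x$ at level $x/(|w|+1)$ defines a permutation $\phi_N(w)$ on the positions of $w$, together with a gridding, which we call the gridding of $w$. The map $\phi_N\colon\Sigma^*\to\Geom(N)$ is onto, and deleting a position deletes the corresponding point \cite[Proposition 5.1]{AABRV}.

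Fix a linear order on $\Sigma$, and call two letters {\em independent} if they share no line. A word is {\em normal} if it has no factor $aub$, with $a,b\in\Sigma$, such that $b<a$ and $b$ is independent of every letter of $au$. Each pair consisting of a permutation in $\Geom(N)$ and one of its griddings comes from exactly one normal word \cite[\S7]{AABRV} (see also \cite[\S4]{Br}). Normal words are recognized by a partial deterministic automaton with $2^{|\Sigma|}$ states, which remembers the set of letters that may not come next.

We write $w_{<x}$ and $w_{\le x}$ for the prefixes of $w$ ending just before and at position $x$, and use the same notation for sets of positions. A position {\em lies on} the two lines of its letter. Finally, $[m]=\{1,\dots,m\}$.

\section{Bounding the size of basis elements}

Until Theorem \ref{thm:upper}, fix partial multiplication matrices $M$ and $N$, and a word $w$ over the set $\Sigma$ of non-zero cells of $N$.

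\subsection{Redrawing}

A set $S$ of positions of $w$ is {\em convex} if, for each line of $N$, its positions on that line are consecutive among all the positions on that line.

\begin{definition}
Let $S$ be convex and $x\in S$. A {\em witness} for $x$ in $S$ is a pair $(v,D)$, where $v\in\Sigma^*$ and $D$ is a drawing of $\phi_N(w_{<x}v)$ on $M$, such that no drawing of $\phi_N(w_{\le x}v)$ on $M$ agrees with $D$ outside $S$. (The positions of $v$ count as outside $S$.) If there is a witness, then $x$ is {\em critical} in $S$.
\end{definition}

Given such a witness and $T\subseteq S$, a vertical divider of $M$ {\em cuts} $T$ if in $D$ it separates two points of $T_{<x}$ lying on the same column of $N$. Horizontal dividers and rows are treated likewise. The {\em cost} of the witness is the number of dividers cutting $S$.

We will use two simple facts. First, a witness for $x$ in $S$ remains a witness, of no greater cost, in every convex subset of $S$ containing $x$. Second, no divider cuts two disjoint convex sets, since the points of a convex set on a column form a $<_1$-interval and those on a row form a $<_2$-interval.

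A {\em path} in $T$ is a non-empty increasing sequence of positions of $T$ in which consecutive terms lie on a common line.

\begin{definition}
A subset $T$ of a non-empty convex set $S$ is {\em full} in $S$ if the following hold.
\begin{enumerate}[(a)]
\item Every letter occurring in $S$ occurs in $T$.
\item The letters occurring at least twice in $T$, viewed as edges between their two lines, connect all the lines met by $T$.
\item For all lines $\ell,\ell'$ met by $T$, some path in $T$ starts on $\ell$ and ends on $\ell'$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lem:redraw}
Let $(v,D)$ be a witness for $x$ in $S$, and let $T\subseteq S_{<x}$ be full in $S$. Then some divider cuts $T$.
\end{lemma}
\begin{proof}
Suppose not. By (a), $S$ and $T$ meet the same lines. For each such line $\ell$, the points of $T$ on $\ell$ are drawn in a single line $f(\ell)$ of $M$. Let $\eps(\ell)$ be the product of the signs of $\ell$ and $f(\ell)$. The levels in $D$ of these points increase along the word if $\eps(\ell)=1$, and decrease otherwise. So the two lines of a letter occurring twice in $T$ have the same value of $\eps$, and by (b), $\eps$ is constant.

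Let $I_\ell$ be the closed interval spanned by the levels of the points of $T$ on $\ell$. Levels move in the direction $\eps$ along every path in $T$. Applying (c) to $(\ell,\ell')$ and to $(\ell',\ell)$ shows that $I_\ell$ meets $I_{\ell'}$. Hence some $h_0\in(0,1)$ lies in every $I_\ell$.

By convexity, we may choose open intervals $J_\ell$, pairwise disjoint on each axis, such that $J_\ell$ contains the coordinates in $D$ of the points of $S_{<x}$ on $\ell$ and of no other points. Then $J_\ell$ contains the coordinate of level $h_0$ in $f(\ell)$.

Now place each $y\in S_{\le x}$, lying on column $c$ and row $r$, at level $h_0+\eps\delta y$ in the cell $(f(c),f(r))$. This cell is non-zero by (a), and for small $\delta>0$ the new point lies in $J_c\times J_r$. By the definition of $\eps$, the points of $S_{\le x}$ on each line $\ell$ appear in the correct order. By convexity, they form an interval of $\phi_N(w_{\le x}v)$ in the place previously occupied by the points of $S_{<x}$ on $\ell$. Keeping $D$ outside $S$, we obtain a drawing of $\phi_N(w_{\le x}v)$, which is a contradiction.
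\end{proof}

\subsection{Counting critical positions}

\begin{proposition} \label{prop:count}
Suppose that the convex set $S$ meets $\kappa$ lines and uses $\nu$ letters, and that $M$ has $\sigma$ dividers. For every real $d\ge1$, fewer than
\[ (2d+1)^{\kappa+\sigma}(1+1/d)^{\nu} \]
positions are critical in $S$.
\end{proposition}
\begin{proof}
Put $A=2d+1$ and $\lambda=1+1/d$. Let $G(S,s)$ be one more than the number of $x\in S$ having a witness in $S$ of cost at most $s$. We prove by induction on $|S|$ that for all $s\ge0$,
\[ G(S,s)\le \Phi:=A^{\kappa+s}\lambda^\nu. \]
This is clear for $S=\emptyset$, so assume $S\neq\emptyset$.

We first show that every initial segment $S'$ of $S$ that is not full in $S$ satisfies
\begin{equation} \label{eq:notfull}
G(S',s)\le 2d\,\Phi/A.
\end{equation}
If (a) fails, then $S'$ uses fewer letters than $S$, so $G(S',s)\le\Phi/\lambda\le 2d\,\Phi/A$.

If (b) fails, then the lines met by $S'$ split into two non-empty classes so that each letter joining the classes occurs at most once in $S'$. Say $j$ such letters occur. Removing their positions breaks $S'$ into $j+1$ segments, and each segment splits into two convex sets, one for each class. Each of these $2(j+1)$ sets meets at most $\kappa-1$ lines and uses at most $\nu-j$ letters. The extra $1$ in each of their values of $G$ pays for the removed positions, so
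\[ G(S',s)\le 2(j+1)\lambda^{-j}\Phi/A. \]
This gives \eqref{eq:notfull}, since $\lambda^j\ge 1+j/d\ge(j+1)/d$.

If (c) fails for $\ell,\ell'$, let $R$ be the set of final positions of paths in $S'$ starting on $\ell$. On each line, $R$ is a final segment of the positions of $S'$, so $R$ and $S'\setminus R$ are convex. The first misses $\ell'$ and the second misses $\ell$. Thus $G(S',s)\le2\Phi/A$, and \eqref{eq:notfull} is proved.

If $S$ is not full in itself, we are done. Otherwise, let $T$ be the shortest initial segment that is full in $S$, and let $S'$ be $T$ without its last position. By Lemma \ref{lem:redraw}, in any witness for a position $x\in S\setminus T$ in $S$, some divider cuts $T$. That divider cuts $S$ but not $S\setminus T$. Therefore
\[ G(S,s)\le G(S',s)+G(S\setminus T,s-1)\le 2d\,\Phi/A+\Phi/A=\Phi. \]
When $s=0$, we have used $G(S\setminus T,-1)=1\le\Phi/A$.
\end{proof}

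\begin{theorem} \label{thm:upper}
Let $M$ be any matrix with $\kappa$ lines and at most $n$ non-zero entries. For every real $d\ge1$, each basis element of $\Geom(M)$ has size less than
\[ (2d+1)^{8\kappa}(1+1/d)^{6n+1}. \]
In particular, the basis elements have size $2^{O(n)}$, and $b(k,n)\le(5n/k)^{16k}$ for $n\ge k$.
\end{theorem}
\begin{proof}
Replace $M$ by a partial multiplication matrix with $2\kappa$ lines, and so with $2\kappa-2$ dividers. By Lemma \ref{lem:onepoint}, a basis element has the form $\phi_N(w)$, where $N$ has $6\kappa+2$ lines and at most $6n+1$ non-zero entries. Every position $x$ is critical in the set of all positions, as we see by taking $v$ to be the suffix of $w$ after $x$. Proposition \ref{prop:count} now gives the bound.

After deleting zero lines we have $\kappa\le2n$, so $d=1$ gives $2^{O(n)}$. For $\kappa=2k$, taking $d=n/k$ gives at most $(3n/k)^{16k}e^{7k}\le(5n/k)^{16k}$.
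\end{proof}

\begin{corollary} \label{cor:basis}
The basis of $\Geom(M)$ can be listed using working space $2^{O(|M|)}$.
\end{corollary}
\begin{proof}
Membership of $\pi$ in $\Geom(M)$ can be tested in space polynomial in $|\pi|+|M|$ by trying all words of length $|\pi|$. Apply this test to each permutation within the bound of Theorem \ref{thm:upper}, and to its one-point deletions.
\end{proof}

\section{Computing the generating function of Geom(M)}

In this section we may assume that $M$ is a partial multiplication matrix without zero lines. Let $\Sigma$ be its set of non-zero cells and $n=|\Sigma|$, so that $M$ has at most $2n$ lines. As in \cite[\S8]{AABRV} and \cite[\S4]{Br}, we count each permutation through its least gridding. The new ingredient is Proposition \ref{prop:count}, applied with $N=M$.

Number the dividers. A gridding $g$ of a permutation is determined by the numbers $g_j$ of points before (that is, left of or below) the $j$th divider, and we order griddings lexicographically by these numbers. For $w\in\Sigma^*$, let $\hat w$ be the word over $\hat\Sigma=\Sigma\times\{0,1\}^2$ that also records whether each position is the first occurrence of its letter, and whether it is the last. A position of either kind is {\em marked}. Let
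\[ L=\{\hat w : \text{the gridding of $w$ is the least gridding of $\phi_M(w)$}\}. \]
The {\em residual} of $u\in\hat\Sigma^*$ is $\{u'\in\hat\Sigma^* : uu'\in L\}$.

\begin{lemma} \label{lem:residual}
As a word $\hat w\in L$ is read, the residual of the current prefix changes at most $R=(2n+1)3^{4n}2^n$ times.
\end{lemma}
\begin{proof}
Let $g$ be the gridding of a word $u$, and let $D$ be a drawing of $\phi_M(u)$ with gridding $g'$. Call $D$ {\em improving} if $g'<g$. The points nearest to a divider on either side in $g$ are first or last on a line, and so are marked. Hence $g'_j<g_j$ exactly when some marked position is before the $j$th divider in $g$ and after it in $g'$, and symmetrically for $g'_j>g_j$. So whether $D$ is improving depends only on the letters of the marked positions and on where $D$ puts them.

Let $x$ be an unmarked position of $w$, and $S$ the maximal interval of unmarked positions containing it. For $u'\in\hat\Sigma^*$, the word $\hat w_{<x}u'$ is correctly marked if and only if $\hat w_{\le x}u'$ is, since in either case the letter $w_x$ first occurs before $x$ and last occurs in $u'$. Suppose both are correctly marked, and let $v\in\Sigma^*$ underlie $u'$. Deleting $x$ from an improving drawing of $\phi_M(w_{\le x}v)$ leaves an improving drawing.

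So if the residual changes at $x$, then for some such $v$ the permutation $\phi_M(w_{<x}v)$ has an improving drawing $D$ while $\phi_M(w_{\le x}v)$ has none. Then $(v,D)$ is a witness for $x$ in $S$. There are at most $2n$ marked positions and $2n+1$ intervals $S$, and each interval has fewer than $3^{4n}2^n$ critical positions by Proposition \ref{prop:count}.
\end{proof}

\begin{theorem} \label{thm:gf}
The generating function of $\Geom(M)$ has degree $2^{O(n)}$, and is computable in space $2^{O(n)}$.
\end{theorem}
\begin{proof}
Group the words of $L$ by the sequence $a_1,\dots,a_r$ of letters at which the residual changes, so that $r\le R$. If $A_i$ is the set of letters that fix the residual of $a_1\cdots a_i$, then this group is exactly $A_0^*a_1A_1^*\cdots a_rA_r^*$. The expression is unambiguous, since $a_{i+1}\notin A_i$.

The words of $L$ whose underlying word is normal are in size-preserving bijection with $\Geom(M)$. For $a\in\hat\Sigma$, let $T_a$ be the $2^n\times2^n$ transition matrix of the underlying letter in the automaton of Section \ref{sec:words}, and let $T_A=\sum_{a\in A}T_a$. The generating function $F(z)$ is then a finite sum of entries of matrices
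\[ (I-zT_{A_0})^{-1}\,zT_{a_1}\,(I-zT_{A_1})^{-1}\cdots zT_{a_r}\,(I-zT_{A_r})^{-1}. \]
By Cramer's rule, $Q=\prod_{A\subseteq\hat\Sigma}\det(I-zT_A)^{R+1}$ is a common denominator, and both $Q$ and $QF$ have degree at most $\Delta=(2^{5n}+2^n)(R+1)$.

Two rational power series of degree at most $\Delta$ that agree up to $z^{2\Delta}$ are equal. So we may count the members of $\Geom(M)$ of each size up to $2\Delta$, as in Corollary \ref{cor:basis}, and recover $F$ by solving a linear system. This takes space polynomial in $\Delta$.
\end{proof}

\section{Large basis elements}

\subsection{Systems and runs}

Our constructions are easiest to describe when the rows and columns available to each point are prescribed in advance. We will later enforce this by adding points.

\begin{definition}
A {\em system} is a finite simple graph whose vertices are called {\em tracks}. Each track has a non-empty ordered list of {\em pieces}, each piece has a sign, and some pairs of pieces on adjacent tracks are {\em forbidden}. We write $[\alpha\beta]$ for the edge joining $\alpha$ and $\beta$.

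A {\em run} on a word over the edges gives each position $x$ a real {\em level} $h(x)$ and a piece of each of its two tracks, so that the following hold.
\begin{enumerate}[(R1)]
\item No position receives a forbidden pair.
\item On each track, the pieces are weakly increasing along the word.
\item Along the word, levels strictly increase within each positive piece and strictly decrease within each negative piece.
\end{enumerate}
A position of $w$ is {\em essential} if $w$ has no run, but deleting this position leaves a word with a run.
\end{definition}

A system is {\em bipartite} if its tracks are divided into an ordered set of column tracks and an ordered set of row tracks, with every edge joining one of each. A word $w$ then defines a permutation $\pi(w)$: order the positions by column track for $<_1$ and by row track for $<_2$, breaking ties by the order of the word. Let $M_0$ be the matrix whose columns and rows are the pieces of the column and row tracks, in order. Its entry is the product of the two signs for a non-forbidden pair on adjacent tracks, and is $0$ otherwise. A drawing of $\pi(w)$ on $M_0$ is {\em aligned} if each point is drawn in pieces of its own tracks. After levels are rescaled into $(0,1)$, runs on $w$ are precisely aligned drawings of $\pi(w)$.

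A matrix $M$ {\em realizes} a bipartite system if each $\pi(w)$ extends to a permutation $\pi^+(w)$ such that, for every set $X$ of positions, $\pi^+(w)\setminus X\in\Geom(M)$ if and only if deleting $X$ from $w$ leaves a word with a run. If $w$ has no run, then $\pi^+(w)$ contains a basis element of $\Geom(M)$, and every copy of a basis element in $\pi^+(w)$ includes all the essential positions of $w$.

\subsection{Two rows}

\begin{lemma} \label{lem:tworows}
Consider a complete bipartite system with no forbidden pairs and two row tracks $a<b$, each consisting of one positive piece. Between the pieces of each two consecutive column tracks, insert into $M_0$ a column with lower entry $1$ and upper entry $-1$. The resulting matrix $M$ realizes the system.
\end{lemma}
\begin{proof}
A {\em wedge} is a sequence of points in a new column that alternates between its lower and upper segments from left to right. In each new column, place one wedge in the left quarter and one in the right quarter, with all coordinates distinct. Each wedge has six times as many points as $M$ has columns, and starts on the lower segment. Form $\pi^+(w)$ by adding a copy of $\pi(w)$, with each column track within its own columns, and with $a$ and $b$ in the middle thirds of the lower and upper rows. A run with levels in $(1/3,2/3)$ then gives a drawing on $M$.

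Conversely, take any drawing of $\pi^+(w)\setminus X$ on $M$. Each wedge has five consecutive points $l,u,l',u',l''$ drawn in a single column, where $l<_2l'<_2l''<_2u'<_2u$. The points $l',u',l''$ are not monotone, so $l'$ is in the lower row and $u'$ is in the upper row. Thus the lower cell of this column is increasing and the upper cell is decreasing, so it is a new column. Call $l,u$ the {\em core} of the wedge.

The core of a right wedge cannot share a column with the core of the next left wedge, since their lower points form a decreasing pair. By counting, both cores from each new column are drawn in that same column.

A point on $a$ is below the lower point of every right core, so it is in the lower row. It is also above the lower point of every left core. Hence it cannot lie in the increasing cell of a new column, either to the right or to the left of the two cores there. Symmetrically, a point on $b$ is in the upper row and not in a new column. So the remaining points of $\pi(w)$ are drawn in an aligned way.
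\end{proof}

\begin{theorem} \label{thm:two}
For every $d\ge1$, there is a matrix $M$ with two rows and $9d+4$ columns such that $\Geom(M)$ has a basis element of size at least $2^{d+2}$, and has at least $2^{2^d-O(d)}$ basis elements.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:tworows} with column tracks $e,c_0,\dots,c_d$. The signs of their pieces are as follows, where exponents denote repetition:
\[ e\colon (+),\qquad c_0\colon(+,-^2,+),\qquad c_i\colon(+,-^6,+)\ \ (0<i<d),\qquad c_d\colon(-^6). \]
So $M$ has $(8d+3)+(d+1)$ columns. Put
\[ \tau=[eb][ea],\qquad K_i=[c_ia][c_{i-1}a][c_{i-1}b][c_ib]. \]
A {\em $0$-block} is $\tau[c_0a]\tau$ or $\tau[c_0b]\tau$, and its middle position is a {\em leaf}. An {\em $i$-block} is a word $\tau K_iBK_iB'K_i\tau$, where $B$ and $B'$ are $(i-1)$-blocks. Let $w=[c_db]B[c_da]$ for any $d$-block $B$.

The {\em span} of an $i$-block in $w$ consists of its positions on $c_i$, together with the nearest position on $c_i$ on either side. The row tracks of the span read
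\[ b\,|\,ab\,|\,ab\,|\,ab\,|\,a\quad(i\ge1),\qquad\qquad b\,|\,a\,|\,a\ \text{ or }\ b\,|\,b\,|\,a\quad(i=0), \]
where each bar indicates that a copy of $\tau$ intervenes.

We first show that $w$ has no run. In a run, the level increases across each bar, either along a row track or through the two positions of $\tau$. So no negative piece crosses a bar. Call a block {\em trapped} if its span lies in negative pieces of its track. The $d$-block is trapped, and no $0$-block is, since $c_0$ has only two negative pieces. It suffices to show that a trapped $i$-block with $i\ge1$ contains a trapped $(i-1)$-block.

The five groups of its span use at most six pieces. So at least two of its three copies $p_1p_2p_3p_4$ of $K_i$ have $p_1$ and $p_4$ in the same negative piece. In such a copy,
\begin{equation} \label{eq:special}
h(p_3)<h(p_4)<h(p_1)<h(p_2).
\end{equation}
Hence $p_2$ and $p_3$ are not in the same positive piece of $c_{i-1}$, so $p_3$ is not in its first piece and $p_2$ is not in its last. An $(i-1)$-block between two such copies is therefore trapped.

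Next we show that every position on $c_0$ is essential. Fix a leaf, and let $B_i$ be the $i$-block containing it. For each $i\ge1$, call the two copies of $K_i$ adjacent to $B_{i-1}$ {\em special}. Let levels increase along $w$, except that each special copy is ordered internally by \eqref{eq:special}. For $i\ge1$, put the eight positions of the span of $B_i$ into the six negative pieces of $c_i$, with two positions sharing a piece exactly when they belong to the same special copy of $K_i$. Put the earlier and later positions on $c_i$ in its first and last pieces.

Only $c_0$ remains. If the leaf is deleted, put the other two positions of the span of $B_0$ in the two negative pieces, and the rest in the positive pieces. If instead a position on $c_0$ is deleted from a special copy of $K_1$, pass directly from the first piece of $c_0$ to its last in the middle of the other special copy. In either case no positive piece of a column track has two positions in one special copy, and we have a run. Every copy of $K_1$ is special for some leaf, so all $2^d+6\cdot2^{d-1}=2^{d+2}$ positions on $c_0$ are essential.

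Thus $\pi^+(w)$ contains a basis element $\beta$ that includes these positions, and they form a $<_1$-interval of $\beta$. We can recover $w$ from $\beta$, the first point of this interval, and its highest point on $a$. There are $2^{2^d}$ choices of $w$, and $|\beta|^2\le2^{O(d)}$ by Theorem \ref{thm:upper}, so the last assertion follows.
\end{proof}

\begin{remark} \label{rem:one}
If $M$ has one row and $u$ non-zero entries, then its basis elements have size at most $2u$. Indeed, fill the columns greedily from the left. If this fails, then each column is ended by a pair of adjacent points in the wrong order, and these $u$ pairs already cannot be drawn.
\end{remark}

\subsection{Realizing arbitrary systems}

\begin{lemma} \label{lem:realize}
Suppose a system has $\rho$ pieces and $\mu$ pairs of pieces on adjacent tracks, and some word $w$ has $s\ge1$ essential positions. Then there is a matrix with $O(\rho)$ lines and $O(\rho+\mu)$ non-zero entries whose class has a basis element of size at least $s$.
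\end{lemma}
\begin{proof}
We first make the system bipartite. Replace each track $\alpha$ by a column track $\alpha^c$ and a row track $\alpha^r$, each with a copy of its pieces. Join these, allowing only pairs of copies of the same piece. Orient the old edges arbitrarily, and replace $[\alpha\beta]$ by $[\alpha^c\beta^r]$ with the same forbidden pairs. In $w$, replace each letter $[\alpha\beta]$ by $[\alpha^c\beta^r][\alpha^c\alpha^r][\beta^c\beta^r]$, calling the last two positions {\em echoes}.

An echo on $\alpha$ separates any two old positions on $\alpha$, and (R2) and (R3) pass through it. So a run on the new word would restrict to a run on $w$. Conversely, a run on a subword of $w$ can be extended to all echoes, one at a time: give an echo on $\alpha$ the piece of a neighbouring position on $\alpha$, and a slight perturbation of its level in the appropriate direction. (If there is no other position on $\alpha$, any choice works.) Hence essential positions remain essential.

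It remains to realize a bipartite system. Let $M_0$ have $u$ columns. Insert a new column just before the pieces of each column track, and $u$ further new columns at the far left. Insert a new row just below the pieces of each row track, and one further new row at the bottom. Put a $1$ wherever the bottom row meets a new column or the leftmost column meets a new row, and $0$ in all other new cells. This matrix $M$ has the required size.

View the new lines as tracks with one positive piece, and the new non-zero cells as edges. Let $f$ list these edges once each, let $t$ exceed the number of dividers of $M$, and put $\pi^+(w)=\pi((ff)^tw)$. Runs clearly give drawings on $M$.

Conversely, take any drawing of $\pi^+(w)\setminus X$ on $M$. Each divider cuts at most one of the $t$ factors $ff$. So in one of these factors, the points on each new track are drawn in a single line, which we call the {\em image} of the track. Two new column tracks have different images, because their four points on the bottom track are not monotone and so cannot share a cell. The same holds for new row tracks.

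The image of the bottom track therefore has more than $u$ non-zero entries, and so is the bottom row. Hence the new columns have new columns as images, in the same order, and each is its own image. Considering the leftmost column gives the same for the new rows. A position of $w$ is thus confined to the pieces of its own tracks and the new lines adjacent to them. These new lines are zero in that region, so the remaining points of $\pi(w)$ are drawn in an aligned way.
\end{proof}

\subsection{Matrices of every density}

\begin{proposition} \label{prop:dense}
For all $m\ge2$ and $g\ge1$, there is a system with $O(gm^2)$ pieces and $O(gm^4)$ pairs of pieces on adjacent tracks, and a word with at least $m^{gm^2}$ essential positions.
\end{proposition}

The word again consists of nested blocks, but now each block has $m^m$ sub-blocks, indexed by $m$ digits in $[m]$. A run must declare each digit at the start of a block and again at its end, by changing piece on tracks taken from a shared pool. The levels prevent the second declaration from being smaller than the first, and this traps a sub-block. Only the declared tracks are used up, so one pool serves $m$ successive depths of nesting.

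\begin{proof}
\emph{The system.} There are $q=gm$ {\em phases}, divided into $g$ {\em rounds} of $m$ consecutive phases. The tracks are as follows.
\begin{itemize}
\item Each phase $p$ has a track $C^p$ with pieces
\[ P_0<P_1<\dots<P_{m+1}<Q_{m+1}<\dots<Q_1<Q_0, \]
where the $P_i$ are positive and the $Q_i$ negative. We call $P_{m+1}$ and $Q_{m+1}$ {\em inner}. There is also a track $C^0$ with only the inner pieces, and a track $C^{q+1}$ with only $P_0$ and $Q_0$.
\item Each phase $p$ has tracks $W^p_0,\dots,W^p_m$ with signs $(+,-,-)$, and tracks $X^p_1,\dots,X^p_m$ with signs $(+,+,-)$.
\item Each round has $m$ {\em pools}. A pool consists of $2m$ pairs $(Y,Z)$ of tracks, where $Y$ has signs $(+,+,-)$ and $Z$ has signs $(+,-,-)$.
\end{itemize}
Count $C^0$ in the first round and $C^{q+1}$ in the last, and join any two tracks in the same or consecutive rounds. A round has $O(m^2)$ pieces, so the system has the required size. We forbid the following pairs.
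\begin{enumerate}[(F1)]
\item An inner piece of $C^{p-1}$ with the first or last piece of $C^p$ (including $p=q+1$) or of any $W^p_j$.
\item The middle piece of any $W^p_j$ with the first or last piece of any $X^p_i$.
\item For $(Y,Z)$ in the $i$th pool of the round of $p$: the piece $P_i$ of $C^p$ with any piece of $Y$ but the first, and the piece $Q_i$ of $C^p$ with any piece of $Z$ but the last.
\end{enumerate}

\smallskip\emph{The word.} An {\em address} of phase $p$ is a sequence $s$ of $p-1$ vectors in $[m]^m$. For each address $s$ of phase $p\le q$ and each $i\in[m]$, we choose distinct pairs $(Y_{ij},Z_{ij})$, $j\in[m]$, from the $i$th pool of the round of $p$. Extending $s$ by a vector $z$ {\em spends} the $m$ pairs $(Y_{iz_i},Z_{iz_i})$. We make the choices recursively, never choosing a pair spent along $s$. This is possible because at most $m-1$ pairs of the pool have been spent.

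We now define the {\em block} $B(s)$. In phase $q+1$ it is the single letter $[C^qC^{q+1}]$, called a {\em leaf}. In phase $p\le q$, drop the superscript $p$, write $C'=C^{p-1}$, and set $Y_{i0}=Z_{i,m+1}=X_i$. With products denoting concatenation in increasing order of the index, and $i$ ranging over $[m]$, let
\begin{align*}
U={}&[C'W_0]\cdots[C'W_m]\ \prod_i\prod_{j=0}^m[W_jY_{ij}]\ \prod_i\big([Y_{im}Y_{i,m-1}]\cdots[Y_{i1}Y_{i0}]\big),\\
V={}&\prod_i\prod_{j=0}^{m-1}[W_jZ_{i,j+1}]\ \prod_i\big([Z_{i1}Z_{i2}]\cdots[Z_{im}Z_{i,m+1}]\big)\\
&\qquad\cdot\Big(\prod_i[W_mZ_{i,m+1}]\Big)\,[C'W_m]\cdots[C'W_0].
\end{align*}
Put $E(z_1,\dots,z_m)=B(s,z)$ and, for $i\in[m]$,
\[ E(z_1,\dots,z_{i-1})=\prod_{j=1}^m\big([CY_{ij}]\,E(z_1,\dots,z_{i-1},j)\,[CZ_{ij}]\big). \]
Finally, let
\[ B(s)=U\,[C'C]\,E(\emptyset)\,[C'C]\,V. \]
The word $w=B(\emptyset)$ has $m^{mq}=m^{gm^2}$ leaves. We show that they are all essential.

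\smallskip\emph{There is no run on $w$.} Suppose there is one, and call a block of phase $p$ {\em trapped} if all its positions on $C^{p-1}$ are in inner pieces. Then $w$ is trapped, while by (F1) no leaf is. So it suffices to show that a trapped block of phase $p\le q$ contains one of phase $p+1$.

By (F1) and (R2), throughout this block each $W_j$ is in its middle piece and $C$ is in the pieces from $P_1$ to $Q_1$. The first and last positions of the block on $X_i$ are $[W_0X_i]$ and $[W_mX_i]$, so by (F2), $X_i$ is also in its middle piece throughout.

Fix $i$. Let $y_i$ be the least $j\in[m]$ such that $Y_{ij}$ has a position in $U$ outside its first piece, or $m+1$ if there is none. We claim that for some $y_i'$ with $y_i\le y_i'\le m$, the track $Z_{iy_i'}$ has a position in $V$ outside its last piece. Suppose not. Put $j=y_i-1$ and consider the following positions of $U$ and $V$:
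\begin{gather*}
[W_jY_{ij}],\ \underbrace{[Y_{ij}Y_{i,j-1}],\dots,[Y_{i1}Y_{i0}]}_{j\text{ terms}},\\
\underbrace{[Z_{im}Z_{i,m+1}],\dots,[Z_{i,j+1}Z_{i,j+2}]}_{m-j\text{ terms}},\ [W_jZ_{i,j+1}].
\end{gather*}
Each step goes forward in the first piece of one of $Y_{i1},\dots,Y_{ij}$, forward in the middle piece of $X_i$, or backward in the last piece of one of $Z_{i,j+1},\dots,Z_{im}$. So the level increases at every step. But the first and last terms occur in this order in the negative middle piece of $W_j$. This contradiction proves the claim.

Thus throughout $E(\emptyset)$, the track $Y_{iy_i}$ is past its first piece and $Z_{iy_i'}$ has not reached its last. Suppose inductively that $C$ is in the pieces from $P_i$ to $Q_i$ throughout $E(y_1,\dots,y_{i-1})$. By (F3), the position $[CY_{iy_i}]$ of this factor is not in $P_i$, and its position $[CZ_{iy_i'}]$ is not in $Q_i$. Since $y_i\le y_i'$, the factor $E(y_1,\dots,y_i)$ lies between these positions, and there $C$ is in the pieces from $P_{i+1}$ to $Q_{i+1}$. Hence the block $E(y_1,\dots,y_m)$ is trapped.

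\smallskip\emph{Deleting a leaf: the pieces.} Delete any leaf. Let $B_p$ be the block of phase $p$ that contained it, with initial and final factors $U_p$ and $V_p$. When discussing $B_p$, we use its chosen pairs, and write $z$ for the vector leading to $B_{p+1}$. We assign pieces as follows.
\begin{itemize}
\item For $p\in[q]$, the track $C^p$ enters $P_1$ at the first position $[C'C]$ of $B_p$ and leaves $Q_1$ after the second. It enters $P_{i+1}$ at the position $[CY_{iz_i}]$ just before the factor $E(z_1,\dots,z_i)$ of $B_p$, and leaves $Q_{i+1}$ after the position $[CZ_{iz_i}]$ just after that factor. All of $C^0,\dots,C^{q+1}$ pass from positive to negative pieces at the deleted leaf.
\item The tracks $W^p_j$ and $X^p_i$ use their first pieces before $B_p$, their middle pieces in $B_p$, and their last pieces after it.
\item Pool tracks use their first pieces before the leaf and their last pieces after it, with the following exception for each pair $(Y_{iz_i},Z_{iz_i})$ spent in passing from $B_p$ to $B_{p+1}$. The track $Y_{iz_i}$ uses its middle piece from the position $[Y_{iz_i}Y_{i,z_i-1}]$ of $U_p$ until the leaf. The track $Z_{iz_i}$ uses its middle piece from the leaf until just before the position $[Z_{iz_i}Z_{i,z_i+1}]$ of $V_p$.
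\end{itemize}
No pair is spent twice, so this is well defined and satisfies (R2).

The track $C^{p-1}$ uses inner pieces only in $B_p$ and at the two adjacent positions, which are on pool tracks. So no pair in (F1) occurs, and clearly none in (F2) does. The only positions at which $C^p$ is in $P_i$ and meets a track $Y$ of the $i$th pool are the positions $[CY_{ij}]$ with $j<z_i$ in $E(z_1,\dots,z_{i-1})$. These tracks are not spent in the first $p$ phases, so they are still in their first pieces. The argument for $Q_i$ is symmetric, and (R1) follows.

\smallskip\emph{Deleting a leaf: the levels.} Write the remaining word as
\[ U_1F_1U_2F_2\cdots U_qF_q\ G_qV_q\cdots G_2V_2G_1V_1, \]
where the leaf was between $F_q$ and $G_q$. Give the sets $U_1\cup V_1$, $F_1\cup G_1$, $U_2\cup V_2$, $F_2\cup G_2,\dots$ disjoint ranges of levels, in increasing order. Let levels increase along each $F_p$ and decrease along each $G_p$.

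The middle pieces of $W^p_j$ and $X^p_i$ are used only in $U_p\cup V_p$. Every other piece is either positive and used only before the leaf, or negative and used only after it. So it remains to satisfy (R3) within each $U_p\cup V_p$. Before rescaling into the allotted range, we give
\begin{itemize}
\item each position on $W_j$ the level $j$;
\item $[Y_{ij}Y_{i,j-1}]$ the level $z_i-\frac23$ if $j\le z_i$, and $m+1$ otherwise;
\item $[Z_{ij}Z_{i,j+1}]$ the level $z_i-\frac13$ if $j\ge z_i$, and $-1$ otherwise.
\end{itemize}
Break ties by a small perturbation, increasing along the word for positions of the second kind and decreasing for the others.

Then levels decrease along $W_j$. Along $C'$ they increase in $U_p$ and decrease in $V_p$. Along $X_i$ they are $0$, $z_i-\frac23$, $z_i-\frac13$, $m$. Along the pool tracks they are as follows. A bar marks a change of piece, and the middle term is absent for $Y_{im}$ and $Z_{i1}$.
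\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
 & Y_{ij}\text{ (positive pieces)} & Z_{ij}\text{ (negative pieces)}\\ \hline
j<z_i & j,\ z_i-\frac23,\ z_i-\frac23 & j-1,\ -1,\ -1\\
j=z_i & j,\ m+1\ \big|\ z_i-\frac23 & j-1,\ -1\ \big|\ z_i-\frac13\\
j>z_i & j,\ m+1,\ m+1 & j-1,\ z_i-\frac13,\ z_i-\frac13
\end{array}
\]
Thus (R3) holds, and we have a run.
\end{proof}

\begin{theorem} \label{thm:lower}
There is a constant $c>0$ such that $b(k,n)\ge(2n/k)^{ck}$ whenever $1\le k\le n\le k^2$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:realize} and Proposition \ref{prop:dense}, there is an integer $\gamma\ge1$ such that $b(\gamma gm^2,\gamma gm^4)\ge m^{gm^2}$ for all $m\ge2$ and $g\ge1$. The finitely many cases with $k<16\gamma$ are covered by taking $c$ small, since $b(k,n)\ge2$. Otherwise, put
\[ d=n/k,\qquad m=\max\Big(2,\Big\lfloor\sqrt{d/(4\gamma)}\Big\rfloor\Big),\qquad g=\big\lfloor k/(4\gamma m^2)\big\rfloor. \]
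Since $1\le d\le k$, we have $4\gamma m^2\le k$ and $m^2\le4d$. Hence $g\ge1$, $\gamma gm^2\le k$, and $\gamma gm^4\le n$. It follows that $b(k,n)\ge m^{gm^2}\ge m^{k/(8\gamma)}$. Finally, $2d\le32\gamma m^2\le m^{2+\log_2(32\gamma)}$, which gives the result.
\end{proof}

\section{Questions}

We have not tried to optimize the constants in the exponents, and three other points are left open. For matrices with $t$ rows and $u$ columns, where $2\le t\le u$, our results place the largest size of a basis element between $2^{\Omega(u+t\log t)}$ and $2^{O(u\log t)}$. These bounds match when $t$ is bounded or proportional to $u$, but not in between.

\begin{question}
Does every basis element of the class of such a matrix have size $2^{O(u+t\log t)}$?
\end{question}

Both of our constructions depend on cycles in the graph whose vertices are the lines of $M$ and whose edges are its non-zero cells.

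\begin{question}
Is there a polynomial bound on the size of the basis elements when this graph is a forest?
\end{question}

Finally, we have no lower bound to match Theorem \ref{thm:gf}.

\begin{question}
Can the degree of the generating function of $\Geom(M)$ be exponential in $|M|$?
\end{question}

\end{document}
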